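\documentclass[11pt, a4paper, reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ep}{\epsilon}
\newcommand{\Id}{\textup{Id}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{A convexity proof of uniqueness and symmetry of higher-order ground states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Choi, Hong and Seok on ground states of nonlinear Schr\"odinger and Hartree equations with small higher-order dispersion. After a change of unknown, ground states are zeros of a non-negative polynomial on $L^2$, and this polynomial is uniformly convex on a fixed ball transverse to the symmetries. Existence, uniqueness, symmetry and non-degeneracy are all read off from this convexity. No fixed point or implicit function theorem is used. The proof includes anisotropic operators, and shows that the ground state is radial exactly when the symbol is.
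\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

The Laplacian in a model of an optical pulse or of a boson star is the leading term in the expansion of a dispersion relation. Keeping further terms produces an elliptic equation in which derivatives of order three and higher carry a small parameter. The maximum principle and the P\'olya--Szeg\"o inequality are then lost in general. Choi, Hong and Seok \cite{CHS} showed that uniqueness, symmetry and non-degeneracy of the ground state survive nonetheless. The aim of this note is to derive their theorem from the fact that a uniformly convex function on a closed ball has exactly one minimizer.

We work in the setting of \cite{CHS}. The unknown is a function $u:\R^d\to\C$, and the equation is either the nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{NLS}
P_\ep u+u=|u|^{2k}u,
\end{equation}
where $d\in\{1,2\}$ and $k\in\mathbb N$, or $d=3$ and $k=1$, or the nonlinear Hartree equation (NLH)
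\begin{equation}\label{NLH}
P_\ep u+u=\left(|x|^{-1}*|u|^2\right)u,
\end{equation}
where $d=3$. The operator
$$P_\ep=-\Delta+\sum_{|\alpha|=3}^Jc_\alpha\ep^{|\alpha|-2}(i\nabla)^\alpha,\qquad 0\le\ep\le1,$$
is required to satisfy $1+P_\ep\ge\gamma(1-\Delta)$ for some $\gamma>0$ independent of $\ep$. That is, its symbol $p_\ep$ is real and
\begin{equation}\label{elliptic}
1+p_\ep(\xi)\ge\gamma(1+|\xi|^2).
\end{equation}
The right hand sides of \eqref{NLS} and \eqref{NLH} are the gradients $\cN'(u)$ of
$$\cN(u)=\frac1{2k+2}\int|u|^{2k+2}dx\qquad\textup{and}\qquad\cN(u)=\frac14\int\left(|x|^{-1}*|u|^2\right)|u|^2dx,$$
respectively. Let $H^1_{P_\ep}\subset H^1$ be the form domain of $1+P_\ep$. A \textit{ground state} is a minimizer of the action
$$I_\ep(u)=\tfrac12\|(1+P_\ep)^{1/2}u\|_{L^2}^2-\cN(u)$$
among all $u\in H^1_{P_\ep}\setminus\{0\}$ with $\langle I_\ep'(u),u\rangle=0$. A ground state $Q$ is \textit{non-degenerate} if the real-linear operator $\cL_Q=P_\ep+1-\cN''(Q)$, acting on $H^1_{P_\ep}$, satisfies
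$$\Ker\cL_Q=\spn_\R\{iQ,\partial_1Q,\dots,\partial_dQ\}.$$
When $Q$ is real and $p_\ep$ is even, $\cL_Q(f+ig)=\cL^+f+i\cL^-g$ for real $f$ and $g$. The condition then takes the form used in \cite{CHS}, namely $\Ker\cL^+=\spn\{\partial_1Q,\dots,\partial_dQ\}$ and $\Ker\cL^-=\spn\{Q\}$.

Like \cite{CHS}, we start from the classical theory of the second-order equations; see \cite{K,W,CGNT} for NLS and \cite{Lieb,Le,MVS} for NLH.

\begin{thmA}
For $\ep=0$, there is a positive radial ground state $Q_0$. It is non-degenerate, and every ground state equals $e^{i\theta}Q_0(\cdot-a)$ for some $\theta\in\R$ and $a\in\R^d$.
\end{thmA}

The result to be proved is \cite[Theorem 1.1]{CHS}, with the symmetry statement made precise.

\begin{thm}[Uniqueness and symmetry]\label{main}
Assume \eqref{elliptic}. There is $\ep_0>0$ such that, for $0<\ep\le\ep_0$, the equation \eqref{NLS} (resp., \eqref{NLH}) has a ground state $Q_\ep\in\bigcap_{\ell}H^\ell$ with the following properties.
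\begin{enumerate}
\item Every ground state equals $e^{i\theta}Q_\ep(\cdot-a)$ for some $\theta\in\R$ and $a\in\R^d$.
\item $Q_\ep$ is non-degenerate.
\item $Q_\ep(-x)=\overline{Q_\ep(x)}$. For $A\in O(d)$, one has $Q_\ep\circ A=Q_\ep$ if and only if $p_\ep\circ A=p_\ep$. In particular, if $p_\ep$ is radial, then $Q_\ep$ is radial and real-valued.
\end{enumerate}
\end{thm}

\begin{rem}
In \cite{CHS}, radial symmetry is asserted with no explicit symmetry hypothesis on $P_\ep$. Such a hypothesis is implicit in Lemma 3.4 there, where $(1+P_\ep)^{-1/2}$ acts on real radial functions, and it cannot be dropped. For example, $P_\ep=-\Delta+\ep(i\partial_1)^3+\ep^2\Delta^2$ satisfies \eqref{elliptic} with $\gamma=\frac34$. Its symbol is not even, so by Step 4 in Section \ref{sec:proof} no nonzero solution is radial about any point.
\end{rem}

The proof in \cite{CHS} builds on Lenzmann's treatment of the pseudo-relativistic Hartree equation \cite{Le}. Ground states are constructed for each $\ep$ by concentration-compactness, and their convergence to $Q_0$ is established in all Sobolev norms. Spectral projections give uniform bounds for the linearized operators. A second, radial family of solutions is produced by contraction, and a local uniqueness theorem identifies the two families.

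Other approaches apply to special operators. For NLS with $P_\ep=-\Delta+\ep^2\Delta^2$ and $\ep\le\frac12$, the operator $1+P_\ep$ factors into second-order operators. Uniqueness is then known for small $\ep$ \cite{BN,BCSN} and, when $d\ge2$, for all $\ep\le\frac12$ \cite{AA}. For NLS with a radial, strictly increasing symbol, Fourier rearrangement gives symmetry without any smallness, but it does not give uniqueness \cite{LS}.

Our argument runs as follows.
\begin{description}[align=left]
\item[Step 1] In the variable $v=(1+P_\ep)^{1/2}u$, ground states are the normalized zeros of a polynomial $D_\ep\ge0$ on $L^2$. By dominated convergence, $D_\ep\to D_0$ together with all derivatives.
\item[Step 2] At $\ep=0$, there is a small ball $B$ of codimension $d+2$ on which $D_0$ is uniformly convex, and into which the symmetries move every approximate zero of $D_0$.
\item[Conclusion] Both properties pass to $D_\ep$. Hence $D_\ep$ has exactly one zero in $B$, and all assertions of the theorem follow.
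\end{description}
Thus compactness is used only for the second-order problem. There is no separate existence proof, no second family of solutions, no inversion of a linearized operator, and no need for higher Sobolev bounds uniform in $\ep$. Beyond textbook analysis, we quote only Theorem A and Lions' vanishing lemma.

The ingredients have antecedents. Conjugation by $(1+P_\ep)^{1/2}$ is applied in \cite{CHS} to the linearized operator; we apply it to the whole variational problem. Step 2 follows the pattern of the Bianchi--Egnell analysis of the Sobolev deficit \cite{BE}, with coercivity and modulation as in stability theory \cite{W}. Persistence of non-degenerate critical manifolds is a classical principle \cite{AM}. The closest arguments that we know concern polarons. Ricaud \cite{R} applies the implicit function theorem on a fixed transversal, and obtains symmetry from local uniqueness and non-degeneracy from a dimension count, as we do. Feliciangeli and Seiringer \cite{FS} deduce uniqueness on large tori from the positivity of a limiting Hessian. In both papers, minimizers of the perturbed problem are first constructed and shown to converge. Working with approximate zeros of $D_\ep$ removes that stage.

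\subsection{Notations}
All function spaces are regarded as real vector spaces. On $L^2=L^2(\R^d;\C)$ we use the inner product $\langle f,g\rangle=\textup{Re}\int f\bar g\,dx$ and the norm $\|\cdot\|$. Gradients, Hessians and orthogonality refer to this inner product. We put
$$(q,r)=(2k+2,2k+2)\quad\textup{(for NLS)},\qquad(q,r)=(4,\tfrac{12}5)\quad\textup{(for NLH)},$$
so that $\cN$ is a continuous homogeneous polynomial of even degree $q$ on $L^r$. The \textit{orbit} of $v\in L^2\setminus\{0\}$ is the set $\{zv(\cdot-a):z\in\C\setminus\{0\},\ a\in\R^d\}$. If $v\in H^1$, its tangent space at $v$ is
$$T(v)=\spn_\R\{v,iv,\partial_1v,\dots,\partial_dv\}.$$
Here $v$ is orthogonal to the other generators. Moreover $\dim T(v)=d+2$, because $(z+ib\cdot\xi)\hat v(\xi)\equiv0$ with $z\in\C$ and $b\in\R^d$ forces $z=0$ and $b=0$.

\subsection{Organization of the paper}
Sections \ref{sec:deficit} and \ref{sec:base} carry out Steps 1 and 2, and Section \ref{sec:proof} proves Theorem \ref{main}. The elementary properties of $\cN$ that we use are verified in the appendix.

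\section{Deficit functionals, and their limit}\label{sec:deficit}

The Fourier multiplier $K_\ep=(1+P_\ep)^{-1/2}$ maps $L^2$ bijectively onto $H^1_{P_\ep}$. For $v\in L^2$ and $0\le\ep\le1$, define
$$F_\ep(v)=\cN(K_\ep v),\qquad M_\ep=\sup_{\|v\|=1}F_\ep(v)\in(0,\infty),\qquad D_\ep(v)=M_\ep\|v\|^q-F_\ep(v).$$
The \textit{deficit} $D_\ep$ is a non-negative homogeneous polynomial of degree $q$. The quotient $D_\ep(v)/\|v\|^q$ is constant on orbits, and its infimum is zero by the definition of $M_\ep$.

\begin{prop}[Convergence of deficits]\label{convergence}
As $\ep\to0$, $D_\ep\to D_0$ and $D_\ep''\to D_0''$ (in operator norm), uniformly on bounded subsets of $L^2$.
\end{prop}

\begin{proof}
Let $\frac1s=\frac12-\frac1r$. Then $s=2+\frac2k$ for NLS and $s=12$ for NLH, so $s>d$ in all cases. The Hausdorff--Young and H\"older inequalities give
$$\|K_\ep-K_0\|_{L^2\to L^r}\lesssim\big\|(1+p_\ep)^{-1/2}-(1+p_0)^{-1/2}\big\|_{L^s}.$$
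The right hand side tends to zero by \eqref{elliptic} and dominated convergence. By Lemma \ref{nonlinear}(1), the $q$-linear form defining $F_\ep$ therefore converges in norm to the one defining $F_0$. In particular $M_\ep\to M_0$, and the claim follows.
\end{proof}

Next we express the notions in Theorem \ref{main} in terms of $D_\ep$.

\begin{lem}[Ground states as zeros]\label{zeros}
Let $0\le\ep\le1$ and $v\in L^2$. Then $Q=K_\ep v$ is a ground state if and only if
\begin{equation}\label{normalized}
D_\ep(v)=0\quad\textup{and}\quad qM_\ep\|v\|^{q-2}=1.
\end{equation}
In this case $Q$ solves the equation, $Q,v\in\bigcap_\ell H^\ell$, and $T(v)\subset\Ker D_\ep''(v)$. Equality holds in this inclusion if and only if $Q$ is non-degenerate.
\end{lem}

\begin{proof}
Write $u=tK_\ep w$ with $t>0$ and $\|w\|=1$. The constraint $\langle I_\ep'(u),u\rangle=0$ reads $qF_\ep(w)t^{q-2}=1$. It determines $t$ from $w$, and gives $I_\ep(u)=(\frac12-\frac1q)t^2$. The action is thus minimal exactly when $F_\ep(w)=M_\ep$, which is \eqref{normalized}.

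Assume \eqref{normalized}. Since $v$ minimizes $D_\ep$,
$$0=D_\ep'(v)=v-F_\ep'(v)=v-K_\ep\cN'(Q).$$
This is the equation $Q=K_\ep^2\cN'(Q)$. By \eqref{elliptic}, $K_\ep^2$ gains two derivatives, while $\cN'$ loses at most one by Lemma \ref{nonlinear}(2). Hence $Q$ and $v$ lie in every $H^\ell$. The gradient $D_\ep'$ vanishes on the whole orbit of $v$, and differentiating along the orbit gives $T(v)\subset\Ker D_\ep''(v)$.

Finally, let $\Pi$ be the orthogonal projection onto $\R v$. Then
\begin{equation}\label{hessian}
D_\ep''(v)=L+(q-2)\Pi,\qquad\textup{where}\quad L=\Id-F_\ep''(v)=K_\ep\cL_QK_\ep.
\end{equation}
By homogeneity $F_\ep''(v)v=(q-1)v$, so $Lv=-(q-2)v$. As $L$ is self-adjoint, $\Ker D_\ep''(v)$ is the orthogonal sum of $\R v$ and $\Ker L=K_\ep^{-1}\Ker\cL_Q$. This proves the last assertion.
\end{proof}

\section{Coercivity and compactness for the second-order equation}\label{sec:base}

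In this section $\ep=0$. Let $v_0=K_0^{-1}Q_0$, which is real and radial, and set
$$T=T(v_0),\qquad B_\rho=\{v_0+h:\ h\in T^\perp,\ \|h\|\le\rho\}.$$
Note that $0\notin B_\rho$, since $v_0\in T$.

\begin{lem}[Coercivity]\label{coercivity}
There is $\beta>0$ such that $\langle D_0''(v_0)h,h\rangle\ge2\beta\|h\|^2$ for all $h\in T^\perp$.
\end{lem}

\begin{proof}
The operator $D_0''(v_0)$ is non-negative because $v_0$ minimizes $D_0$. Its kernel is $T$, by Theorem A and Lemma \ref{zeros}. If the claim fails, there are therefore unit vectors $h_n\in T^\perp$ with $D_0''(v_0)h_n\to0$. Every weak limit point lies in $T\cap T^\perp$, so $h_n\rightharpoonup0$, and $g_n=K_0h_n\rightharpoonup0$ in $H^1$. By \eqref{hessian} and Lemma \ref{nonlinear}(4),
$$\langle D_0''(v_0)h_n,h_n\rangle\ge1-\langle\cN''(Q_0)g_n,g_n\rangle\to1,$$
a contradiction.
\end{proof}

We use Lions' lemma \cite[Lemma I.1]{Lions} in the following form. Let $2<r<\infty$, with $r<6$ if $d=3$. If a bounded sequence in $H^1(\R^d)$ does not tend to zero in $L^r$, then a subsequence, suitably translated, has a nonzero weak limit in $H^1$.

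\begin{prop}[Localization of approximate zeros]\label{localization}
For every $\rho>0$ there is $\eta>0$ such that, if $D_0(v)<2\eta\|v\|^q$, then the orbit of $v$ meets $B_\rho$.
\end{prop}

\begin{proof}
Let $\|v_n\|=\|v_0\|$ and $D_0(v_n)\to0$. It suffices to show that the orbit of some $v_n$ meets $B_\rho$. We may thus pass to subsequences and move each $v_n$ within its orbit.

\smallskip\noindent\underline{\textit{Step 1. Convergence.}}
Since $\cN(K_0v_n)\to M_0\|v_0\|^q>0$, Lions' lemma allows us to assume that $v_n\rightharpoonup v\ne0$. For $\|h\|=1$ and $0<t\le1$, Taylor's formula gives
$$0\le D_0(v_n-th)\le D_0(v_n)-t\langle D_0'(v_n),h\rangle+Ct^2,$$
so $\|D_0'(v_n)\|\le t^{-1}D_0(v_n)+Ct$. Hence $v_n-F_0'(v_n)=D_0'(v_n)\to0$, and $v=F_0'(v)$ by Lemma \ref{nonlinear}(3). Pairing with $v$, we find
$$\|v\|^2=qF_0(v)\le qM_0\|v\|^q.$$
As $qM_0\|v_0\|^{q-2}=1$, this means $\|v\|\ge\|v_0\|$. Consequently $v_n\to v$ strongly, and $v$ satisfies \eqref{normalized}. By Theorem A, we may assume that $v=v_0$.

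\smallskip\noindent\underline{\textit{Step 2. Modulation.}}
For large $n$, the $C^1$ function $(\theta,a)\mapsto\langle v_n,e^{i\theta}v_0(\cdot-a)\rangle$ is positive at the origin and tends to zero as $|a|\to\infty$, so it has a maximum. Translate $v_n$ and shift its phase so that the maximum is at the origin. This does not increase $\|v_n-v_0\|$, and it makes $v_n$ orthogonal to $iv_0,\partial_1v_0,\dots,\partial_dv_0$. With $t_n=\|v_0\|^2/\langle v_n,v_0\rangle\to1$, the vector $t_nv_n-v_0$ lies in $T^\perp$ and tends to zero. Thus $t_nv_n\in B_\rho$ for large $n$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\noindent\underline{\textit{Step 1. Convexity.}}
Take $\beta$ from Lemma \ref{coercivity}. Fix $\rho>0$ such that $\|D_0''(w)-D_0''(v_0)\|\le\beta/2$ for all $w\in B:=B_\rho$, and take $\eta$ from Proposition \ref{localization}. By Proposition \ref{convergence}, there is $\ep_0>0$ such that, for $\ep\le\ep_0$, we have $|D_\ep-D_0|\le\eta$ on the unit sphere and $\|D_\ep''-D_0''\|\le\beta/2$ on $B$. For such $\ep$:
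\begin{enumerate}[label=(\alph*)]
\item if $D_\ep(v)<\eta\|v\|^q$, then the orbit of $v$ meets $B$;
\item $\langle D_\ep''(w)h,h\rangle\ge\beta\|h\|^2$ for all $w\in B$ and $h\in T^\perp$.
\end{enumerate}
By (b) and $D_\ep\ge0$, any two points $w,\tilde w\in B$ satisfy
\begin{equation}\label{key}
\frac\beta4\|w-\tilde w\|^2\le D_\ep(w)+D_\ep(\tilde w)-2D_\ep\Big(\frac{w+\tilde w}2\Big)\le D_\ep(w)+D_\ep(\tilde w).
\end{equation}

\smallskip\noindent\underline{\textit{Step 2. Existence and uniqueness.}}
The quotient $D_\ep(v)/\|v\|^q$ is constant on orbits and has infimum zero. Since $B$ is bounded, (a) gives $\inf_BD_\ep=0$. By \eqref{key}, a minimizing sequence in $B$ is Cauchy, and its limit $w_\ep$ is the only zero of $D_\ep$ in $B$. Let $v_\ep$ be the positive multiple of $w_\ep$ satisfying \eqref{normalized}. By Lemma \ref{zeros}, $Q_\ep=K_\ep v_\ep$ is a ground state and lies in every $H^\ell$.

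If $K_\ep v$ is any ground state, then by (a) the orbit of $v$ meets $B$, necessarily at $w_\ep$. Thus $v=zv_\ep(\cdot-a)$, and $|z|=1$ by \eqref{normalized}. This proves (1).

\smallskip\noindent\underline{\textit{Step 3. Non-degeneracy.}}
By (b) and homogeneity, $D_\ep''(v_\ep)$ is positive definite on $T^\perp$, which has codimension $d+2$. Its kernel therefore has dimension at most $d+2$. The kernel contains $T(v_\ep)$, so it equals $T(v_\ep)$. Now (2) follows from Lemma \ref{zeros}.

\smallskip\noindent\underline{\textit{Step 4. Symmetry.}}
Let $Sv=\overline{v(-\,\cdot)}$, or let $Sv=v\circ A$ with $A\in O(d)$ and $p_\ep\circ A=p_\ep$. In either case $S$ is a real-linear isometry of $L^2$ which commutes with $K_\ep$, preserves $\cN$, fixes $v_0$ and maps $T$ onto itself. Hence $S$ preserves $D_\ep$ and $B$, so it fixes the unique zero $w_\ep$. This gives $SQ_\ep=Q_\ep$. If $p_\ep$ is even, the choice $A=-\Id$ shows that $Q_\ep$ is real-valued.

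Conversely, suppose that a nonzero solution $Q$ satisfies $Q\circ A=Q$. Then $\cN'(Q)\circ A=\cN'(Q)$, and the equation yields $(p_\ep\circ A-p_\ep)\widehat Q=0$. The polynomial $p_\ep\circ A-p_\ep$ vanishes on a set of positive measure, hence identically. This proves (3). \qed

\begin{rem}
Convergence of the ground states is a by-product. Indeed, \eqref{key} gives $\frac\beta4\|w_\ep-v_0\|^2\le D_\ep(v_0)\to0$, and $M_\ep\to M_0$. Hence $v_\ep\to v_0$ in $L^2$ and, by \eqref{elliptic} and dominated convergence, $Q_\ep\to Q_0$ in $H^1$.
\end{rem}

\appendix

\section{Nonlinear estimates}

\begin{lem}[Properties of the nonlinearity]\label{nonlinear}
For both NLS and NLH, the following hold.
\begin{enumerate}
\item $\cN$ is the restriction to the diagonal of a bounded real $q$-linear form on $L^r$.
\item $\cN'$ maps $H^\ell$ into $H^{\ell-1}$ for every integer $\ell\ge1$.
\item If $u_n\rightharpoonup u$ in $H^1$, then $\cN'(u_n)\rightharpoonup\cN'(u)$ in $L^2$.
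\item If $Q\in H^2$ and $g_n\rightharpoonup0$ in $H^1$, then $\langle\cN''(Q)g_n,g_n\rangle\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Use H\"older's inequality and, for NLH, the Hardy--Littlewood--Sobolev inequality $\||x|^{-1}*f\|_{L^6}\lesssim\|f\|_{L^{6/5}}$.

(2) The $(q-1)$-linear expression defining $\cN'$ is bounded from $(H^1)^{q-1}$ to $L^2$. For NLS this follows from $H^1\subset L^{4k+2}$. For NLH it follows from $\||x|^{-1}*(fg)\|_{L^\infty}\le2\|f\|\|\nabla g\|$, a consequence of Hardy's inequality. Now apply the Leibniz rule.

(3) By the bound just proved, $\cN'(u_n)$ is bounded in $L^2$, so convergence in distributions suffices. Rellich's theorem gives $u_n\to u$ in $L^r_{\textup{loc}}$, which settles NLS. For NLH it also gives $|u_n|^2\rightharpoonup|u|^2$ in $L^{6/5}$. Thus $|x|^{-1}*|u_n|^2\rightharpoonup|x|^{-1}*|u|^2$ in $L^6$, and we may pass to the limit in the product with $u_n$.

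(4) Let $V=|Q|^{2k}$ for NLS and $V=|x|^{-1}*|Q|^2$ for NLH. Then
$$|\langle\cN''(Q)g,g\rangle|\le(q-1)\int V|g|^2dx,$$
where for NLH we used $2|Q(x)g(x)Q(y)g(y)|\le|Q(x)g(y)|^2+|Q(y)g(x)|^2$. Since $V$ is bounded and tends to zero at infinity, the claim follows from Rellich's theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} B. Aceit\'on and S. Alarc\'on, \textit{Uniqueness, nondegeneracy and sharp radial coercivity for mixed-dispersion Schr\"odinger equations}, preprint (2026), arXiv:2612.38499.

\bibitem{AM} A. Ambrosetti and A. Malchiodi, \textit{Perturbation methods and semilinear elliptic problems on $\R^n$}, Progress in Mathematics 240, Birkh\"auser, 2006.

\bibitem{BE} G. Bianchi and H. Egnell, \textit{A note on the Sobolev inequality}, J. Funct. Anal. 100 (1991), 18--24.

\bibitem{BCSN} D. Bonheure, J.-B. Cast\'eras, E. Moreira dos Santos and R. Nascimento, \textit{Orbitally stable standing waves of a mixed dispersion nonlinear Schr\"odinger equation}, SIAM J. Math. Anal. 50 (2018), 5027--5071.

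\bibitem{BN} D. Bonheure and R. Nascimento, \textit{Waveguide solutions for a nonlinear Schr\"odinger equation with mixed dispersion}, in: Contributions to nonlinear elliptic equations and systems, Birkh\"auser, 2015, 31--53.

\bibitem{CGNT} S.-M. Chang, S. Gustafson, K. Nakanishi and T.-P. Tsai, \textit{Spectra of linearized operators for NLS solitary waves}, SIAM J. Math. Anal. 39 (2007), 1070--1111.

\bibitem{CHS} W. Choi, Y. Hong and J. Seok, \textit{Uniqueness and symmetry of ground states for higher-order equations}, arXiv:1710.09120 (2017). Statements and numbering refer to this version.

\bibitem{FS} D. Feliciangeli and R. Seiringer, \textit{The strongly coupled polaron on the torus: quantum corrections to the Pekar asymptotics}, Arch. Ration. Mech. Anal. 242 (2021), 1835--1906.

\bibitem{K} M. K. Kwong, \textit{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal. 105 (1989), 243--266.

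\bibitem{Le} E. Lenzmann, \textit{Uniqueness of ground states for pseudorelativistic Hartree equations}, Anal. PDE 2 (2009), 1--27.

\bibitem{LS} E. Lenzmann and J. Sok, \textit{A sharp rearrangement principle in Fourier space and symmetry results for PDEs with arbitrary order}, Int. Math. Res. Not. IMRN 2021, no. 19, 15040--15081.

\bibitem{Lieb} E. H. Lieb, \textit{Existence and uniqueness of the minimizing solution of Choquard's nonlinear equation}, Studies in Appl. Math. 57 (1977), 93--105.

\bibitem{Lions} P.-L. Lions, \textit{The concentration-compactness principle in the calculus of variations. The locally compact case, part 2}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 223--283.

\bibitem{MVS} V. Moroz and J. Van Schaftingen, \textit{Groundstates of nonlinear Choquard equations: existence, qualitative properties and decay asymptotics}, J. Funct. Anal. 265 (2013), 153--184.

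\bibitem{R} J. Ricaud, \textit{On uniqueness and non-degeneracy of anisotropic polarons}, Nonlinearity 29 (2016), 1507--1536.

\bibitem{W} M. I. Weinstein, \textit{Modulational stability of ground states of nonlinear Schr\"odinger equations}, SIAM J. Math. Anal. 16 (1985), 472--491.

\end{thebibliography}

\end{document}
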